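# Optimal orders for Banach-valued Littlewood–Paley functions of symmetric semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai, Li and Li proved that the Littlewood–Paley $g$-functions of a symmetric submarkovian semigroup have norm $O(\max\{p',\sqrt p\})$ on Hilbert-valued $L_p$. They asked whether this holds for Banach spaces of finite martingale cotype. We prove it for all spaces of martingale cotype 2, all UMD spaces and all uniformly curved spaces, including all superreflexive Banach lattices. For the Euclidean heat semigroup we prove it for every space of finite martingale cotype, with a dimension-free constant. The order is sharp. The main step shows that the $g$-function estimate follows from a norm bound for the single operator $t\partial_tT_t$.

## 1. Introduction

Let $(\Omega,\mu)$ be $\sigma$-finite. A *symmetric submarkovian kernel* is a subprobability kernel $P$ for which $\mu(dx)P(x,dy)$ is symmetric. Throughout, a *semigroup* is a strongly continuous semigroup $T_t=e^{-tA}$ on $L_2(\Omega)$ given by such kernels. It acts contractively on $L_p(X)=L_p(\Omega;X)$ for every Banach space $(X,|\cdot|)$. Complex spaces are regarded as real ones. Let $\mathsf F$ be the projection onto the fixed points, put $p^*=\max\{p,p'\}$, and define
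$$
G_qf=\Big(\int_0^\infty|tAT_tf|^q\,\frac{dt}t\Big)^{1/q},\qquad G_\infty f=\sup_{t>0}|tAT_tf|.
$$
For $X$ of martingale cotype $r\in[2,\infty)$, we study the inequality
$$
\|G_qf\|_p\le C\max\{p',\sqrt p\}\,\|f-\mathsf Ff\|_p,\qquad 1<p<\infty,\quad r\le q\le\infty. \tag{1}
$$

### Previous results

Lai, Li and Li [LLL, Theorem 1.1] proved (1) for Hilbert spaces, with $r=2$. They also showed that the order cannot be improved for any $q$, even for real-valued functions and the heat semigroups on $\mathbb R^d$, $d\ge1$ [LLL, Theorem 1.2]. Their Problem 8.1 asks whether (1) holds for every $X$ of martingale cotype $r$, with $C=C(X,r)$.

For Banach spaces, boundedness of $G_q$ for all symmetric diffusion semigroups is equivalent to martingale cotype $q$. This is due to Xu [X1], following [MTX] and [HN]. Quantitative versions appear in [HL] and [X2].

For fixed $q<\infty$, [X2, Theorem 1.4] gives the order $\beta^{-3}\max\{p^{2/q},(p')^{1+1/q'}\}$, where $\beta$ is an angle of bounded analyticity on $L_p(X)$. For general semigroups $\beta$ is at most of order $(p^*)^{-1/2}$. That bound is therefore no better than $p^{3/2+2/q}$ as $p\to\infty$ and $(p')^{5/2+1/q'}$ as $p\to1$. The order $\max\{p',p^{1/q}\}$ is obtained in [X2] for subordinated Poisson semigroups, and for the heat semigroup with a dimension-dependent constant.

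### New results

Let $\Delta_X(\varepsilon)$ be the supremum of the norms on $L_2(X)$ of all operators, between arbitrary measure spaces, that are contractive on $L_1$ and $L_\infty$ and have norm at most $\varepsilon$ on scalar $L_2$. Following Pisier [P4], $X$ is *uniformly curved* if $\Delta_X(\varepsilon)\to0$ as $\varepsilon\to0$. This class contains all subspaces and quotients of $\theta$-Hilbertian spaces. In particular, it contains the superreflexive Banach lattices [P2] and the noncommutative $L_s$ spaces, $1<s<\infty$.

**Theorem 1.** *Let $X$ have martingale cotype $r\in[2,\infty)$. Inequality (1) holds for every semigroup, with $C=C(X,r)$, in each of the following cases:*

- **(a)** *$r=2$, or more generally $X$ has martingale type $r_*$ with $1/r_*-1/r<1/2$;*
- **(b)** *$X$ is a UMD space;*
- **(c)** *$X$ is uniformly curved.*

*It also holds with $C=C(X,r)$, and no further assumption on $X$, if*

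- **(d)** *$(T_t)$ is a convolution semigroup of symmetric probability measures on a second countable locally compact abelian group, or the Ornstein–Uhlenbeck semigroup on some $\mathbb R^d$.*

Combining (d) with the scalar lower bound in [LLL] gives the complete answer for the heat semigroup.

**Corollary 2.** *Let $X\ne\{0\}$ have martingale cotype $r$. Uniformly for $1<p<\infty$ and $r\le q\le\infty$, the heat semigroups satisfy*
$$
\sup_{d\ge1}\|G_q\|_{L_p(\mathbb R^d;X)\to L_p(\mathbb R^d)}\approx_{X,r}\max\{p',\sqrt p\}.
$$

Theorem 1 is deduced from the following result about one fixed semigroup.

**Theorem 3.** *Let $X$ have martingale cotype $r$, and suppose that*
$$
\|tAT_t\|_{L_p(X)\to L_p(X)}\le K\sqrt{p^*}\qquad(t>0,\ 1<p<\infty). \tag{A}
$$
*Then (1) holds, with $C$ depending only on $K$, $r$ and the martingale cotype constant of $X$.*

Conversely, (1) with $q=\infty$ for $X$ gives (A) for $p\ge2$, and (1) for $X^*$ gives (A) for $p\le2$ by duality. So Problem 8.1 of [LLL] is equivalent to the validity of (A), with $K=K(X)$, for all superreflexive $X$.

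I do not settle that problem for arbitrary spaces and arbitrary semigroups simultaneously. By (c), a counterexample would require a superreflexive space that is not uniformly curved. To my knowledge no such space is known.

### Method and credit

Section 3 proves (A) in cases (a)–(d). Sections 4–6 prove Theorem 3. The upper bound of [LLL] is not used.

From [LLL] I take the shifted entropy, the integration over the shift, and the idea of controlling a time derivative by entropy dissipation. The pairing of forward and backward martingales in Section 3 is in the spirit of [LZ] and [NPSS]. The link between $K$-convexity and analyticity of convolution semigroups is Pisier's [P3]. Section 4 uses the identity behind Marchaud's inequality, and Section 6 uses a covering argument of Gagliardo–Nirenberg type.

## 2. Preliminaries

Constants $C$ never depend on $p$, on the semigroup, or on the shift $\lambda$ introduced below. We use three standard facts.

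**(F1)** ([P1], [P5, Chapter 10].) If $X$ has martingale cotype $r$, then martingale differences satisfy $\|(\sum|d_k|^r)^{1/r}\|_2\le C\|\sum d_k\|_2$. Moreover, $X$ has an equivalent norm such that, for some $\delta>0$,
$$
\Big|\frac{x+y}2\Big|^r+\delta\Big|\frac{x-y}2\Big|^r\le\frac{|x|^r+|y|^r}2. \tag{2}
$$
The space $X$ is reflexive and has some martingale type $r_*>1$. Martingale type $r_*$ of a space is equivalent to martingale cotype $r_*'$ of its dual.

**(F2)** ([P3], [HNVW, Chapters 6–7].) Such a space is $K$-convex. Thus the projection $\Pi$ onto the degree-one part, on the cube $\{\pm1\}^n$ or on Gaussian $\mathbb R^n$, is bounded on $L_2(X)$ uniformly in $n$. By the Kahane–Khintchine inequality, its norm on $L_p(X)$ is at most $C\sqrt p$ for $p\ge2$.

**(F3)** Put $R_t=(I+tA)^{-1}=\int_0^\infty e^{-s}T_{st}\,ds$. For $g\ge0$, the maximal ergodic theorem gives $\|\sup_tR_tg\|_p\le p'\|g\|_p$. The maximal theorem of [S] and [C] gives $\|\sup_tT_tg\|_p\le C\|g\|_p$ for $p\ge2$, with an absolute constant.

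For $\lambda>0$ and $g\ge0$, define
$$
\psi(v)=(\lambda+v)\log(1+v/\lambda)-v,\qquad \operatorname{Ent}(g)=\int\psi(g)\,d\mu .
$$
We have $\psi(0)=\psi'(0)=0$ and $\psi''(v)=1/(\lambda+v)$. Hence
$$
\frac{v^2}{2(\lambda+v)}\le\psi(v)\le v\log(1+v/\lambda). \tag{3}
$$
The letters $E,F$ denote sets of finite measure. Simple functions are assumed integrable.

**Lemma 4.** *Let $H\ge0$, $D\ge1$ and $m\geq 0$. Suppose that, for all $F$ and all $\lambda>0$,*
$$
\int(\lambda+1_F)H\,d\mu\le D\big(\lambda m+\mu(F)\big)+\mu(F)\log(1+1/\lambda).
$$
*Then $\|H\|_s\le C(D+s)m^{1/s}$ for $1\le s<\infty$, with $C$ absolute.*

*Proof.* Taking $F=\emptyset$ gives $\int H\le Dm$. For $y\ge6D$, take $F=\{H>y\}$ and $\lambda=e^{-y/2}$. Then $(y/2-D-1)\mu(F)\le De^{-y/2}m$, so $\mu(H>y)\le e^{-y/2}m$. Therefore
$$
\int H^s\le s(6D)^{s-1}Dm+2^s\Gamma(s+1)m.\qquad\square
$$

**Lemma 5.** *Let $p\ge2$, and let $G$ be a sublinear map from simple $X$-valued functions to nonnegative functions. Suppose that $\|Gf\|_s\le B\mu(E)^{1/s}$ whenever $|f|\le1_E$ and $s\in\{p/2,2p\}$. Then $\|Gf\|_p\le CB\|f\|_p$, with $C$ absolute.*

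*Proof.* Put $E_k=\{2^{k-1}<|f|\le2^k\}$ and $c=\sum_{j\in\mathbb Z}2^{-|j|/4}$. Use Chebyshev's inequality with exponent $2p$ for $k\le l$ and $p/2$ for $k>l$:
$$
\begin{aligned}
2^{lp}\mu(Gf>cB2^l)&\le2^{lp}\sum_k\mu\big(G(f1_{E_k})>B2^{l-|k-l|/4}\big)\\
&\le\sum_k2^{-|k-l|p/8}\,2^{kp}\mu(E_k).
\end{aligned}
$$
Summing over $l$ gives $\|Gf\|_p^p\le c(4cB)^p\|f\|_p^p$. $\square$

## 3. The bound for $tAT_t$

**Proposition 6.** *In cases (a)–(d), condition (A) holds with $K$ depending only on $X$.*

Each hypothesis passes from $X$ to $X^*$. By duality and interpolation, it suffices to treat $p\ge4$. For a symmetric submarkovian kernel $P$, put
$$
D_n(P)=n\,\frac{I-P}2\Big(\frac{I+P}2\Big)^{n-1}.
$$

### 3.1. Case (d)

Let $T_t$ be convolution by $\nu_t$. Fix group elements $y_1,\dots,y_n$, with translation operators $\tau_1,\dots,\tau_n$. Define
$$
Uf(x,\epsilon)=f\Big(x+\sum_{k:\,\epsilon_k=1}y_k\Big),\qquad\epsilon\in\{\pm1\}^n.
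$$
Both $U$ and its formal adjoint $U^*$ are contractions between the $X$-valued $L_p$ spaces. With $\Pi$ acting in the variable $\epsilon$,
$$
U^*\Pi U=\sum_k\frac{2-\tau_k-\tau_k^{-1}}4\prod_{j\ne k}\frac{2+\tau_j+\tau_j^{-1}}4 .
$$
Average over independent $y_k$ with law $\nu_{2t/n}$. By (F2), $\|D_n(T_{2t/n})\|_{L_p(X)\to L_p(X)}\le C\sqrt p$. The spectral theorem gives $D_n(T_{2t/n})\to tAT_t$ strongly on $L_2$. Fatou's lemma, applied to simple functions, proves (A).

For the Ornstein–Uhlenbeck semigroup, put $\varrho=e^{-t}$ and $Uf(z,\gamma)=f(\sqrt\varrho\,z+\sqrt{1-\varrho}\,\gamma)$, where $z,\gamma$ are independent standard Gaussian vectors. By Mehler's formula, $U^*(I\otimes T_s)U$ acts on the $k$th chaos as multiplication by $(\varrho+(1-\varrho)e^{-s})^k$. Comparing coefficients of $e^{-s}$ gives
$$
U^*(I\otimes\Pi)U=(e^t-1)AT_t.
$$
Since $t\le e^t-1$, (A) follows from (F2).

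### 3.2. A discrete estimate in cases (a)–(c)

**Lemma 7.** *There are numbers $\kappa_n\ge1$, depending only on $X$, such that $\kappa_n=o(\sqrt n)$ and*
$$
\|D_n(P)\|_{L_p(X)\to L_p(X)}\le C(\kappa_n+\sqrt p)
$$
*for all $p\ge4$ and all symmetric submarkovian kernels $P$.*

*Proof.* We may assume $P1=1$. Indeed, as in [LLL, Remark 6.2], the kernel
$$
\widehat P((x,i),\cdot)=P(x,\cdot)\otimes\delta_i+(1-P1(x))\,\delta_x\otimes\tfrac12(\delta_1+\delta_{-1})
$$
on $\Omega\times\{\pm1\}$ is symmetric and Markovian, and acts as $P$ on functions $(x,i)\mapsto i\,f(x)$.

Put $Q=(I+P)/2$ and $m(dx,dy)=\mu(dx)P(x,dy)$. Fix $F$ and $\lambda$, and set
$$
w_k=\lambda+Q^k1_F,\qquad\beta_k(x,y)=\min\{1,w_{k-1}(y)/w_{k-1}(x)\}.
$$
Construct a chain starting from $x_0$ with law $w_0\mu$. At step $k$:

1. Draw $y_k$ from $P(x_{k-1},\cdot)$.
2. Draw a mark $I_k\in\{0,1\}$ with conditional mean $\beta_k(x_{k-1},y_k)$.
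3. Draw an independent fair sign $\epsilon_k$. Put $(x_k,x_k^\#)=(x_{k-1},y_k)$ if $\epsilon_k=1$, and $(x_k,x_k^\#)=(y_k,x_{k-1})$ otherwise.

The marks follow the Metropolis rule but do not affect the motion. Thus $(x_k)$ has transition kernel $Q$, and $x_k$ has law $w_k\mu$. We write $\mathbb E$ for integration on this path space. Its measure is $\sigma$-finite on every $\sigma$-algebra used below, so the usual martingale inequalities apply.

We have $D_n(P)f=\mathbb E[f(x_n)\sum_k\epsilon_k\mid x_0]$. Split this as $Sf+S'f$, where
$$
Sf=\mathbb E\Big[f(x_n)\sum_k\epsilon_kI_k\,\Big|\,x_0\Big],\qquad
S'f=\mathbb E\Big[f(x_n)\sum_k\epsilon_k\big(1-\beta_k(x_{k-1},y_k)\big)\,\Big|\,x_0\Big].
$$

*The operator $S'$.* Let $|f|\le1$. The summands in $S'$ are orthogonal, and $(b-c)_+^2/b\le4(\sqrt b-\sqrt c)_+^2$. Hence
$$
\int|S'f|^2w_0\,d\mu\le\sum_k\mathbb E(1-\beta_k)^2\le2\sum_k\int\big(\sqrt{w_{k-1}(x)}-\sqrt{w_{k-1}(y)}\big)^2dm.
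$$
The inequality $b\log(b/c)-b+c\ge(\sqrt b-\sqrt c)^2$ gives
$$
\begin{aligned}
\operatorname{Ent}(Q^{k-1}1_F)-\operatorname{Ent}(Q^k1_F)
&\ge\iint\big(\sqrt{w_{k-1}(y)}-\sqrt{w_k(x)}\big)^2Q(x,dy)\,\mu(dx)\\
&\ge\frac14\int\big(\sqrt{w_{k-1}(x)}-\sqrt{w_{k-1}(y)}\big)^2dm,
\end{aligned}
$$
where the last step uses $Q=(I+P)/2$. Telescoping and (3) yield
$$
\int|S'f|^2w_0\,d\mu\le8\mu(F)\log(1+1/\lambda). \tag{4}
$$

*The operator $S$.* We claim that
$$
\|S:L_2(w_n\mu;X)\to L_2(w_0\mu;X)\|\le\kappa_n=o(\sqrt n). \tag{5}
$$
Write $\omega_k=(y_k,I_k,\epsilon_k)$ and define
$$
\begin{aligned}
\mathcal F_k&=\sigma(x_0,\omega_1,\dots,\omega_k),&\mathcal F_k^-&=\mathcal F_{k-1}\vee\sigma(y_k,I_k),\\
\mathcal G_k&=\sigma(x_{k-1},\omega_k,\dots,\omega_n),&\mathcal G_k^-&=\mathcal G_{k+1}\vee\sigma(x_k^\#,I_k),
\end{aligned}
$$
with $\mathcal G_{n+1}=\sigma(x_n)$. Then $\mathcal F_{k-1}\subset\mathcal F_k^-\subset\mathcal F_k$ and $\mathcal G_{k+1}\subset\mathcal G_k^-\subset\mathcal G_k$.

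On $\{I_k=1\}$, the pair $(x_{k-1},y_k)$ has the symmetric law $\min\{w_{k-1}(x),w_{k-1}(y)\}\,dm$. Later steps depend on the past only through $x_k$. Consequently, on $\{I_k=1\}$, the sign $\epsilon_k$ is fair conditionally on $\mathcal G_k^-$, as well as on $\mathcal F_k^-$.

Take $f\in L_2(w_n\mu;X)$ and $\xi\in L_2(w_0\mu;X^*)$ of norm one. By the Markov property, we can write
$$
\mathbb E[f(x_n)\mid\mathcal F_k]=u_k(x_k),\qquad\mathbb E[\xi(x_0)\mid\mathcal G_k]=\phi_k(x_{k-1}).
$$
Conditional fairness of $\epsilon_k$ gives
$$
\begin{aligned}
a_k&:=I_k\big(\mathbb E[f(x_n)|\mathcal F_k]-\mathbb E[f(x_n)|\mathcal F_k^-]\big)=\tfrac12\epsilon_kI_k\big(u_k(x_{k-1})-u_k(y_k)\big),\\
b_k&:=I_k\big(\mathbb E[\xi(x_0)|\mathcal G_k]-\mathbb E[\xi(x_0)|\mathcal G_k^-]\big)=\tfrac12I_k\big(\phi_k(x_{k-1})-\phi_k(y_k)\big).
\end{aligned}
$$
Conditioning, and then using the symmetry on $\{I_k=1\}$, we obtain
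$$
\int\langle Sf,\xi\rangle w_0\,d\mu=\frac12\sum_k\mathbb E\,I_k\langle u_k(x_{k-1})-u_k(y_k),\phi_k(x_{k-1})\rangle=\sum_k\mathbb E\,\epsilon_k\langle a_k,b_k\rangle. \tag{6}
$$

In case (a), Hölder's inequality and (F1), applied to the two martingales, bound (6) by
$$
\Big(\sum\|a_k\|_2^2\Big)^{1/2}\Big(\sum\|b_k\|_2^2\Big)^{1/2}\le Cn^{1/2-1/r}\,n^{1/2-1/r_*'}=Cn^{1/r_*-1/r}=o(\sqrt n).
$$
If $r=2$, any martingale type $r_*>1$ will do. For scalar functions, orthogonality gives the bound $1$.

In case (b), introduce independent signs $\epsilon_k'$ and write (6) as $\mathbb E\,\mathbb E'\langle\sum\epsilon_k'\epsilon_ka_k,\sum\epsilon_k'b_k\rangle$. Apply Cauchy–Schwarz. The contraction principle removes the factors $\epsilon_k$ and $I_k$, and the UMD property of $X$ and $X^*$ gives a bound independent of $n$.

In case (c), note that the variables $\epsilon_kI_k$ are martingale differences in both time directions. So $(\sum\epsilon_kI_k)^2$ has conditional expectation at most $n$ given $x_0$, and also given $x_n$. Thus $S/\sqrt n$ is contractive on $L_\infty$ and on $L_1$. Its scalar $L_2$ norm is at most $n^{-1/2}$. The norm in (5) is therefore at most $\sqrt n\,\Delta_X(n^{-1/2})=o(\sqrt n)$. This proves (5).

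*Conclusion.* If $|f|\le1_E$, then $\int|f|^2w_n\,d\mu\le\lambda\mu(E)+\mu(F)$. By (4) and (5),
$$
\int(\lambda+1_F)|D_n(P)f|^2d\mu\le2\kappa_n^2\big(\lambda\mu(E)+\mu(F)\big)+16\mu(F)\log(1+1/\lambda).
$$
Lemma 4 gives $\|D_n(P)f\|_s\le C(\kappa_n+\sqrt s)\mu(E)^{1/s}$ for $s\ge2$. Lemma 5 finishes the proof. $\square$

### 3.3. From discrete to continuous time

Fix $p\ge4$, and take all operator norms on $L_p(X)$. First suppose that $\Lambda=\sup_t\|tAT_t\|$ is finite. We may assume $\Lambda\ge1$.

Let $\zeta$ be a sum of $n$ independent variables, one uniform on $[0,2/n]$ and the others uniform on $\{0,2/n\}$. Then $\mathbb E\zeta=1$, $\operatorname{Var}\zeta\le1/n$, and
$$
T_1D_n(T_{2/n})=\mathbb E\,AT_{1+\zeta}.
$$
Since $\|A^2T_t\|\le4\Lambda^2$ for $t\ge1$, this operator is within $4\Lambda^2/\sqrt n$ of $AT_2$. Apply Lemma 7, and do the same for every rescaling of time. For every $n$, we get
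$$
\Lambda\le C(\kappa_n+\sqrt p)+8\Lambda^2/\sqrt n.
$$
Choose $n=\lceil256\Lambda^2\rceil$, so that $\Lambda\le2C(\kappa_n+\sqrt p)$. For each $\varepsilon>0$ we have $\kappa_n\le\varepsilon\sqrt n+C_\varepsilon\le17\varepsilon\Lambda+C_\varepsilon$. Taking $\varepsilon$ small gives $\Lambda\le K\sqrt p$, with $K=K(X)$.

In general, apply this to $A_\eta=\eta I+(I-T_\eta)/\eta$, $\eta>0$. This operator generates a semigroup in our sense, and its $\Lambda$ is finite because $\|tA_\eta e^{-tA_\eta}\|\le t\|A_\eta\|e^{-\eta t}$. As $\eta\to0$, we have $tA_\eta e^{-tA_\eta}\to tAT_t$ strongly on $L_2$. Fatou's lemma completes the proof of Proposition 6. $\square$

## 4. A weighted estimate at one time scale

In this section $X$ is any Banach space for which (A) holds. By duality, (A) also holds for $X^*$. Fix $1<a<\infty$. Constants depend only on $K$ and $a$.

Define
$$
\Theta_a(z)=\max_{0\le y\le1}\Big(zy-\frac{y^{a'}}{a'}\Big)=\begin{cases}z^a/a,&0\le z\le1,\\ z-1/a',&z\ge1.\end{cases}
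$$
This function is convex and satisfies
$$
\tfrac1a\min\{z,z^a\}\le\Theta_a(z)\le\min\{z,z^a\},\qquad\Theta_a(cz)\le c^a\Theta_a(z)\quad(c\ge1).
$$

Call a weight $W$ *admissible* if it is bounded above, bounded away from zero, and satisfies $T_sW\le e^{s/2}W$ for all $s>0$. Put
$$
m_s(dx,dy)=\mu(dx)T_s(x,dy),\qquad\rho(x,y)=|\log W(x)-\log W(y)|,
$$
and
$$
\Phi(h)=\Phi_W(h)=\int W\,\Theta_a(|h|/W)\,d\mu,\qquad J(W)=\int_0^1\!\!\int W(y)\,\rho\,1_{\{\rho\ge1\}}\,dm_s\,ds.
$$
The functional $\Phi$ is convex, its integrand is nonincreasing in $W$, and $\Phi(h)\le\|h\|_1$. Convexity and the scaling inequality for $\Theta_a$ give
$$
\Phi(h+k)\le\tfrac32\Phi(h)+C\Phi(k). \tag{7}
$$

Say that an operator $V=\int_{[0,\infty)}T_s\,d\nu(s)$ has *size at most $c$*, where $c\geq1$, if $\int e^{s/2}d|\nu|(s)\le c$. In that case
$$
\Phi(Vh)\le c^a\Phi(h),\qquad\int W|Vh|^a\,d\mu\le c^a\int W|h|^a\,d\mu. \tag{8}
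$$
Indeed, $|Vh|\le cP|h|$, where $P=c^{-1}\int T_s\,d|\nu|$ is symmetric and submarkovian, and $PW\le W$. The maximum formula for $\Theta_a$ gives $W\Theta_a(P|h|/W)\le P(W\Theta_a(|h|/W))$, which proves the first inequality. The second follows from Jensen's inequality and symmetry.

Sizes are submultiplicative, and $R_1$ has size at most $2$.

**Lemma 8.** *Let $W$ be admissible, $N\ge a'$ and $0<\tau\sqrt N\le s$. If $h\in L_1(X)$ and $|h|\le e^NW$, then*
$$
\Phi\big((I-T_\tau)T_sh\big)\le C\frac{\tau\sqrt N}s\,\Phi(h)+C\int\big[W(y)1_{\{\rho\ge1\}}+|h(y)|1_{\{\rho\ge N\}}\big]\,d(m_s+m_{s+\tau}).
$$

*Proof.* Let $B=T_s-T_{s+\tau}$. By (A), its norm on $L_p(X)$ is at most $K\sqrt{p^*}\,\tau/s$. For $L\ge1$, put
$$
\Omega_k=\{kL\le\log W<(k+1)L\},\qquad B_L=\sum_{|k-l|\le1}1_{\Omega_k}B1_{\Omega_l}.
$$
We have $\rho\le2L$ on the retained blocks and $\rho\ge L$ on the others. Hence, for $b\in L_1(X)\cap L_\infty(X)$,
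$$
\int W^{1-p}|B_Lb|^p\le3^pe^{2L(p-1)}\Big(\frac{K\sqrt{p^*}\,\tau}s\Big)^p\int W^{1-p}|b|^p, \tag{9}
$$
$$
\|(B-B_L)b\|_1\le\int|b(y)|1_{\{\rho\ge L\}}\,d(m_s+m_{s+\tau}). \tag{10}
$$
If $1<p\le a$, the left side of (9) dominates $\Phi(B_Lb)$.

Write $h_1=h1_{\{|h|\le W\}}$ and $h_2=h-h_1$. For $h_1$, take $(p,L)=(a,1)$ and use $\int W^{1-a}|h_1|^a\le a\Phi(h)$.

For $h_2$, take $(p,L)=(1+1/N,N)$. Then $p\le\min\{a,2\}$, $p^*=N+1$ and $L(p-1)=1$. The assumption $|h|\le e^NW$ gives
$$
\int W^{1-p}|h_2|^p\le e\|h_2\|_1\le ea\,\Phi(h).
$$
Thus $\Phi(B_1h_1)+\Phi(B_Nh_2)\le C(\tau\sqrt N/s)\Phi(h)$. Add the two errors from (10), using (7). $\square$

The next proposition is the main estimate.

**Proposition 9.** *Let $W$ be admissible, and let $f\in L_1(X)\cap L_\infty(X)$ satisfy $R_1|f|\le2W$. Then*
$$
\Phi(AT_1f)+\Phi(A^2T_1f)\le C\big[\Phi(AR_1^2f)+J(W)\big].
$$

*Proof.* Put $d=AR_1^2f$ and $M_\tau=\tau^{-1}\int_0^\tau T_s\,ds$. Then
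$$
AM_\tau=\frac{I-T_\tau}\tau,\qquad M_{2\tau}=\frac{I+T_\tau}2M_\tau.
$$
For $0<t\le1$ and $0<\tau\le2$, define
$$
h_{t,\tau}=A^3M_\tau^4T_tf,\qquad Y=\int_0^1\!\!\int_0^1t^{8a}\,\Phi(h_{t,\tau})\,d\tau\,dt.
$$
The quantity $Y$ is finite, because $\Phi(h_{t,\tau})\le(\inf W)^{1-a}\|A^3T_tf\|_a^a=O(t^{-3a})$. We bound it by an absorption argument.

*Step 1: elementary bounds.* We have $h_{t,\tau}=(AM_\tau)^2((I+A)M_\tau)^2T_td$. By (8),
$$
\Phi(h_{t,\tau})\le C\tau^{-4a}\Phi(d). \tag{11}
$$
Also $|h_{t,\tau}|\le\tau^{-3}(I+T_\tau)^3M_\tau T_t|f|$, and $\int_0^1T_s|f|\,ds\le eR_1|f|\le2eW$. For $\tau\le1$, admissibility therefore gives
$$
|h_{t,\tau}|\le C_0\tau^{-4}W,\qquad\int_0^1|h_{u,\tau}|\,du\le C_0\tau^{-3}W. \tag{12}
$$

*Step 2: gaining one difference.* Let $\chi$ be the polynomial defined by $1-((1+z)/2)^4=\chi(z)(1-z)$. Then
$$
h_{t,\tau}=h_{t,2\tau}+\chi(T_\tau)(I-T_\tau)h_{t,\tau}.
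$$
By (7) and (8),
$$
\Phi(h_{t,\tau})\le\tfrac32\Phi(h_{t,2\tau})+C\Phi((I-T_\tau)h_{t,\tau}).
$$
After integration, the first term on the right contributes at most $\frac34Y+C\Phi(d)$. Let $0<\eta\le1/3$. Using (11) on the region $\tau\ge\eta t^2$, we get
$$
Y\le C\eta^{-4a}\Phi(d)+CZ,\qquad Z=\int_0^1\!\!\int_0^{\eta t^2}t^{8a}\,\Phi((I-T_\tau)h_{t,\tau})\,d\tau\,dt. \tag{13}
$$

*Step 3: estimating $Z$.* Fix $0<\varepsilon<1$. For $\tau\le\eta t^2$ and $t/3\le s\le2t/3$, write
$$
(I-T_\tau)h_{t,\tau}=(I-T_\tau)T_s\,h_{t-s,\tau},\qquad N=(\varepsilon s/\tau)^2\ge\frac{\varepsilon^2}{9\eta\tau}.
$$
Choose $\eta=\eta(\varepsilon)$ so small that $N\ge a'$ and $e^N\ge C_0\tau^{-4}$ throughout this range. By (12), Lemma 8 applies to $h_{t-s,\tau}$, with $\tau\sqrt N/s=\varepsilon$.

Average its conclusion over $s\in[t/3,2t/3]$ and insert the result in $Z$. Use $u=t-s$ and $s$ as variables. The resulting density $3t^{8a-1}$ is at most $Cu^{8a-1}$, and $s\le2u$. So the first term of Lemma 8 contributes at most $C\varepsilon Y$.

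In the error term, bound the density by $Cs^2$ and integrate first in $u$, using (12). Then put $\sigma=s$ in the part involving $m_s$, and $\sigma=s+\tau$ in the part involving $m_{s+\tau}$. In both cases $\sigma/2\le s\le\sigma\le1$. Thus $\rho\ge N$ implies $\rho\ge1$ and $\tau\ge\varepsilon\sigma/(2\sqrt\rho)$. The error is at most
$$
C\int_0^1\!\!\int W(y)1_{\{\rho\ge1\}}\Big[1+\sigma^2\int_{\varepsilon\sigma/(2\sqrt\rho)}^\infty\frac{d\tau}{\tau^3}\Big]dm_\sigma\,d\sigma\le C\varepsilon^{-2}J(W).
$$
Hence $Z\le C\varepsilon Y+C\varepsilon^{-2}J(W)$, with $C$ independent of $\varepsilon$ and $\eta$.

Fix $\varepsilon$ small enough to absorb the term in $Y$ into (13). Since $h_{1,\tau}=T_{1-t}h_{t,\tau}$, (8) gives
$$
\int_0^1\Phi(h_{1,\tau})\,d\tau\le CY\le C[\Phi(d)+J(W)]. \tag{14}
$$

*Step 4: recovering the derivatives.* Put $v(\tau)=M_\tau^4A^2T_1f$. Then $v(\tau)\to A^2T_1f$ in $L_a(X)$ as $\tau\to0$, and
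$$
v(\tau)-v(2\tau)=\tau\chi(T_\tau)M_\tau h_{1,\tau}.
$$
Integrating against $d\tau/\tau$ gives
$$
(\log2)\,A^2T_1f=\int_1^2v(\tau)\frac{d\tau}\tau+\int_0^1\chi(T_\tau)M_\tau h_{1,\tau}\,d\tau.
$$
For $1\le\tau\le2$, the function $v(\tau)=M_\tau(AM_\tau)((I+A)M_\tau)^2T_1d$ is the image of $d$ under an operator of bounded size. Convexity, (8) and (14) now give the bound for $\Phi(A^2T_1f)$. The bound for the first derivative follows from
$$
AT_1f=T_1d+(R_1+R_1^2)A^2T_1f.\qquad\square
$$

**Proposition 10.** *Let $W$ be admissible, and let $w\ge0$ be bounded with $R_1w\le2W$. If $f\in L_1(X)$ and $|f|\le1$, then*
$$
\sum_{k=1}^2\int w\,\Theta_a(|A^kT_2f|)\,d\mu\le C\Big[\int W|AR_1^2f|^a\,d\mu+J(W)\Big].
$$

*Proof.* We first show, under the same assumptions, that
$$
\int w\,\Theta_a(|A^kT_1f|)\,d\mu\le C\Big[\int W|f|^a\,d\mu+J(W)\Big],\qquad k=0,1,2. \tag{15}
$$
Let $\xi$ be a simple $X^*$-valued function with $|\xi|\le1$, and put $h=w\xi$. Let $\Phi'$ be the functional $\Phi$ for $X^*$ and the exponent $a'$. Hölder's inequality gives $|R_1h|^{a'}\le(2W)^{a'-1}R_1(w|\xi|^{a'})$. Hence $\Phi'(R_1h)\le C\int w|\xi|^{a'}$.

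Now $AR_1^2h=(I-R_1)R_1h$ and $T_1h=T_1R_1h+R_1AT_1h$. Proposition 9 and (8) give, with some $C_1\ge1$,
$$
\Phi'(A^kT_1h)\le C_1\Big[\int w|\xi|^{a'}+J(W)\Big],\qquad k=0,1,2.
$$
Since $|f|\le1$, the maximum formula for $\Theta_{a'}$ yields
$$
\int w\langle A^kT_1f,\xi\rangle=\int\langle f,A^kT_1h\rangle\le\Phi'(A^kT_1h)+\int W|f|^a.
$$
Replace $\xi$ by $c\xi$, where $C_1c^{a'-1}=1/a'$. We obtain
$$
c\int w\Big(\langle A^kT_1f,\xi\rangle-\frac{|\xi|^{a'}}{a'}\Big)\le C_1J(W)+\int W|f|^a.
$$
The supremum over $\xi$ proves (15).

Next put $d=AR_1^2f=R_1f-R_1^2f$ and
$$
f_1=(I-R_1)T_1f=(I+A)T_1d.
$$
Both functions are integrable and bounded by $2$. Apply (15) to $d/2$ with $w=W$, which is allowed because $R_1W\le2W$. This gives
$$
\int W|f_1|^a\le C\int W\Theta_a(|f_1|)\le C\Big[\int W|d|^a+J(W)\Big].
$$
Finally, $AT_2f=(I+A)T_1f_1$ and $A^2T_2f=(A+A^2)T_1f_1$. Apply (15) to $f_1/2$ with the given $w$. $\square$

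## 5. Summing over time scales

From now on $X$ satisfies the hypotheses of Theorem 3. Renorm it so that (2) holds; this changes $K$ by a constant factor. Take $a=r$ and write $\Theta=\Theta_r$.

For $0\le g\in L_1\cap L_\infty$, $\lambda>0$ and simple $f$, put
$$
W_t=\lambda+R_{2t}g,\qquad d_t=tAR_t^2f.
$$
The integral formula for the resolvent shows that $W_t$ is admissible for the rescaled semigroup $(T_{st})_{s>0}$, and that
$$
R_t(\lambda+g)\le2W_t. \tag{16}
$$
Let $J_t$ denote $J(W_t)$ for this rescaled semigroup.

**Lemma 11.**

1. *We have $\displaystyle\int_0^\infty J_t\,\frac{dt}t\le C\operatorname{Ent}(g)$.*
2. *If $g=|f|$, then $\displaystyle\int_0^\infty\Phi_{W_t}(d_t)\,\frac{dt}t\le C\operatorname{Ent}(g)$.*
3. *If $|f|\le1$, then $\displaystyle\int_0^\infty\!\!\int W_t|d_t|^r\,d\mu\,\frac{dt}t\le C\Big[\operatorname{Ent}(g)+\int(\lambda+g)|f|^r\,d\mu\Big]$.*

*Proof.* We use the following telescoping fact. If $0\le\varphi\le B$ and $0\le b(t)\le\varphi(t)-\varphi(2t)$, then $\int_0^\infty b(t)\,dt/t\le B\log2$.

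*Part 1.* Write $V=R_{2t}g$. The resolvent identity gives
$$
R_tg-V=(I-R_t)V=\int_0^\infty e^{-s}(I-T_{st})V\,ds.
$$
We have $\psi'(V)=\log(W_t/\lambda)\ge0$. Convexity of $\psi$, symmetry of $m_{st}$, and $T_{st}1\le1$ imply
$$
\begin{aligned}
\operatorname{Ent}(R_tg)-\operatorname{Ent}(R_{2t}g)&\ge\int\psi'(V)(R_tg-V)\,d\mu\\
&\ge\frac12\int_0^\infty e^{-s}\int|W_t(x)-W_t(y)|\,\rho\,dm_{st}\,ds\ \ge\ \frac{J_t}{4e}.
\end{aligned}
$$
The last step uses $|W_t(x)-W_t(y)|\ge W_t(y)/2$ when $\rho\ge1$. Jensen's inequality gives $0\le\operatorname{Ent}(R_tg)\le\operatorname{Ent}(g)$, so part 1 follows.

*A midpoint identity.* Put $z_t=(R_tg,R_tf)$. The resolvent identity also gives
$$
z_{2t}=\tfrac12(z_t+R_{2t}z_t).
$$
Let $\mathcal B\ge0$ be continuous and convex on a closed convex subset of $\mathbb R\times X$ containing $0$ and the values of $(g,f)$, with $\mathcal B(0)=0$. By Jensen's inequality,
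$$
\int\mathcal B(R_{2t}z_t)\le\int\mathcal B(z_t)\le\int\mathcal B(g,f).
$$
Telescoping gives
$$
\int_0^\infty\!\!\int\Big[\tfrac12\mathcal B(z_t)+\tfrac12\mathcal B(R_{2t}z_t)-\mathcal B(z_{2t})\Big]d\mu\,\frac{dt}t\le\int\mathcal B(g,f)\,d\mu. \tag{17}
$$
Call the bracket the *midpoint defect*.

Put $e_t=R_tf-R_{2t}f$. Since $d_t=(2I-R_t)e_t$, (8) shows that it suffices to prove parts 2 and 3 with $e_t$ in place of $d_t$. At a fixed point of $\Omega$, write
$$
z_t=(v_1,x_1),\qquad R_{2t}z_t=(v_2,x_2),\qquad w_i=\lambda+v_i.
$$
Then $w:=(w_1+w_2)/2=W_t$ and $(x_1-x_2)/2=e_t$.

*Part 2.* On $\{|x|\le v\}$, take the convex function
$$
\mathcal B(v,x)=\psi(v)+(\lambda+v)^{1-r}|x|^r.
$$
Put $\xi_i=x_i/w_i$, $\theta_i=w_i/(2w)$ and $\theta=\min\{\theta_1,\theta_2\}$. Since $\psi''\ge1/(2w)$ between $v_1$ and $v_2$, the first term has midpoint defect at least $w(\theta_1-\theta_2)^2/4$. By (2) and convexity, the second has defect
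$$
w\big(\theta_1|\xi_1|^r+\theta_2|\xi_2|^r-|\theta_1\xi_1+\theta_2\xi_2|^r\big)\ge2^{1-r}\delta\,w\,\theta\,|\xi_1-\xi_2|^r.
$$
As $|\xi_i|\le1$,
$$
|e_t|/w=|\theta_1\xi_1-\theta_2\xi_2|\le\theta|\xi_1-\xi_2|+|\theta_1-\theta_2|.
$$
Because $r\ge2$, the total defect is at least $c\,w^{1-r}|e_t|^r\ge c\,w\,\Theta(|e_t|/w)$, where $c=c(r,\delta)>0$. By (3), $\mathcal B(|f|,f)\le3\psi(|f|)$. Now apply (17).

*Part 3.* On $\{v\ge0,\ |x|\le1\}$, take
$$
\mathcal B(v,x)=\psi(v)-(\lambda+v)\log u(x),\qquad u(x)=1-|x|^r/2.
$$
Up to an affine function of $v$, this equals $(\lambda+v)\log((\lambda+v)/u(x))$. The function $(w,u)\mapsto w\log(w/u)$ is jointly convex and decreasing in $u$, and $u(x)$ is concave. Thus $\mathcal B$ is convex.

Put $u_0=u((x_1+x_2)/2)\le1$ and $\bar u=(u(x_1)+u(x_2))/2$. By joint convexity and (2), the midpoint defect is at least
$$
w\log(u_0/\bar u)\ge w(u_0-\bar u)\ge\tfrac\delta2\,w|e_t|^r.
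$$
Finally, $\mathcal B(g,f)\le\psi(g)+(\lambda+g)|f|^r$. Apply (17). $\square$

## 6. Proof of Theorems 3 and 1

Since $G_q\le G_r^{r/q}G_\infty^{1-r/q}$, it suffices to bound $Gf=\max\{G_rf,G_\infty f\}$. First let $f$ be simple. For almost every $x$, the curve $v(s)=T_{e^s}f(x)$ has a smooth version. With $t=e^s$,
$$
v'=-tAT_tf,\qquad v''=-tAT_tf+t^2A^2T_tf.
$$

### 6.1. The range $1<p\le3/2$

Take $g=|f|$, $g^*=\sup_tR_tg$ and $Z=\lambda+g^*$. Define
$$
H=\int_{\mathbb R}\big[\Theta(|v'|/Z)+\Theta(|v''|/Z)\big]\,ds.
$$
By (16), Proposition 9 applies at every scale $t$. Since $Z\ge W_t$, parts 1 and 2 of Lemma 11 give
$$
\int ZH\,d\mu\le C\operatorname{Ent}(g).
$$
On an interval of length one, $\sup|v'|\le\int(|v'|+|v''|)$. Together with $z\le1+\Theta(z)$, this gives $G_\infty f\le Z(2+H)$. The inequality $z^r\le r\Theta(z)\max\{1,z\}^{r-1}$ then gives $G_rf\le2Z(2+H)$.

The function $u=(Gf/4-g^*)_+$ does not depend on $\lambda$, and $(u-\lambda)_+\le ZH/2$. By (3),
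$$
\int(u-\lambda)_+\,d\mu\le C\int g\log(1+g/\lambda)\,d\mu.
$$
Multiply by $\lambda^{p-2}$ and integrate over $\lambda>0$:
$$
\frac{\|u\|_p^p}{p(p-1)}\le\frac{C\pi}{(p-1)\sin(\pi(p-1))}\,\|g\|_p^p.
$$
Thus $\|u\|_p^p\le Cp'\|f\|_p^p$. With (F3), we obtain
$$
\|Gf\|_p\le4\|u\|_p+4\|g^*\|_p\le Cp'\|f\|_p. \tag{18}
$$

### 6.2. Large $p$

Suppose that $|f|\le1_E$, so that $|v|\le1$. This time define
$$
H=\int_{\mathbb R}\big[\Theta(|v'|)+\Theta(|v''|)\big]\,ds.
$$
Take $g=1_F$, and apply Proposition 10 at every scale with $w=\lambda+1_F$. This is permitted by (16). Parts 1 and 3 of Lemma 11 give
$$
\int(\lambda+1_F)H\,d\mu\le C\big[\lambda\mu(E)+\mu(F)+\mu(F)\log(1+1/\lambda)\big].
$$
By Lemma 4,
$$
\|H\|_s\le Cs\,\mu(E)^{1/s}\qquad(1\le s<\infty). \tag{19}
$$

*The estimate for $G_\infty$.* Let $p\ge r$, and put
$$
f_t=(I-R_t)T_tf=(I+tA)T_td_t.
$$
Then $|f_t|\le2$, and (A) gives $\|f_t\|_r\le C\|d_t\|_r$. Part 3 of Lemma 11, with $g=0$ and $\lambda=1$, yields $\int_0^\infty\|f_t\|_p^p\,dt/t\le C2^p\mu(E)$. Since $tAT_{2t}f=(I+tA)T_tf_t$, another use of (A) gives
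$$
\int_0^\infty\|tAT_tf\|_p^p\,\frac{dt}t\le(C\sqrt p)^p\mu(E).
$$
Hence there is $\sigma\in[1,2]$ such that, with $t_j=\sigma2^j$, the function $b=\sup_{j\in\mathbb Z}|t_jAT_{t_j}f|$ satisfies $\|b\|_p\le C\sqrt p\,\mu(E)^{1/p}$. For $t_j<t\le2t_j$, positivity gives $|tAT_tf|\le2T_{t-t_j}b$. By (F3),
$$
\|G_\infty f\|_p\le C\sqrt p\,\mu(E)^{1/p}. \tag{20}
$$

*The estimate for $G_r$.* Every smooth curve $v$ in the unit ball of $X$ satisfies
$$
\int_{\{|v'|\ge4\}}|v'|^2\,ds\le36\int_{\mathbb R}\Theta(|v''|)\,ds. \tag{21}
$$
To prove this, suppose that $|v'(s_0)|=\beta\ge4$. Extend an interval to the right of $s_0$ for as long as $\int_{s_0}^s|v''|\le\beta/2$. On this interval $|v'-v'(s_0)|\le\beta/2$, so
$$
2\ge|v(s)-v(s_0)|\ge(s-s_0)\beta/2.
$$
The interval therefore ends at some $s_1\le s_0+4/\beta$, and $\int_{s_0}^{s_1}|v''|=\beta/2$. It follows that
$$
\int_{s_0}^{s_1}|v'|^2\le9\beta,\qquad\int_{s_0}^{s_1}\Theta(|v''|)\ge\beta/2-1\ge\beta/4.
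$$
Cover $\{|v'|\ge4\}\cap[-L,L]$ from left to right by such intervals, with disjoint interiors. Only finitely many are needed, since each contributes at least $2$ to $\int|v''|$. Summing and letting $L\to\infty$ proves (21).

By (21),
$$
(G_rf)^r\le CH+36\,(G_\infty f)^{r-2}H.
$$
For $p\ge r$, Hölder's inequality, (19) and (20) give
$$
\|G_rf\|_p^r\le C\|H\|_{p/r}+36\,\|G_\infty f\|_p^{r-2}\,\|H\|_{p/2}\le Cp^{r/2}\mu(E)^{r/p}.
$$
Thus $\|Gf\|_p\le C\sqrt p\,\mu(E)^{1/p}$ for all $p\ge r$. Lemma 5 now gives, for every simple $f$,
$$
\|Gf\|_p\le C\sqrt p\,\|f\|_p\qquad(p\ge2r). \tag{22}
$$

### 6.3. Conclusion

Marcinkiewicz interpolation between the exponents $5/4$ and $3r$ gives a uniform bound for $3/2\le p\le2r$. With (18) and (22), this proves $\|G_qf\|_p\le C\max\{p',\sqrt p\}\|f\|_p$ for simple $f$, all $1<p<\infty$ and all $r\le q\le\infty$.

For general $f\in L_p(X)$, take simple $f_n\to f$. By (A), $tAT_tf_n\to tAT_tf$ in $L_p(X)$, uniformly in $t$. A subsequence converges almost everywhere on $\Omega\times(0,\infty)$, and Fatou's lemma extends the estimate to $f$. Since $AT_t\mathsf Ff=0$, applying it to $f-\mathsf Ff$ gives (1).

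This proves Theorem 3. Theorem 1 follows from Theorem 3 and Proposition 6. $\square$
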